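\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\Co}{\mathrm{Co}_0}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Non-symplectic automorphisms of odd order]{Classification of non-symplectic automorphisms of odd order on hyperk\"ahler fourfolds of $K3^{[2]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of non-symplectic automorphisms of fourfolds of $K3^{[2]}$-type from odd prime order to every odd order, allowing a power of the automorphism to be symplectic. Up to deformation and birational conjugation there are exactly $50$ families of odd composite order, and we compute their invariant lattices. Twelve of them are \emph{non-natural}. Exactly two of these twelve are purely non-symplectic: they are rigid, have order $15$, and share the same lattices.
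\end{abstract}

\maketitle

\section{Introduction}

An irreducible holomorphic symplectic fourfold $X$ is \emph{of $K3^{[2]}$-type} if it is a deformation of the Hilbert square $\Sigma^{[2]}$ of a K3 surface. The finite symplectic actions on such fourfolds are known by the work of Mongardi \cite{Mon2} and H\"ohn--Mason \cite{HM2}. A non-symplectic automorphism is studied through its invariant lattice $T\subset H^2(X,\Z)$ and the orthogonal complement $S$ of $T$. Boissi\`ere, Camere and Sarti \cite{BCS} listed these lattices for the prime orders $3$ and $7\leq p\leq 19$, and realized all cases but one. The odd prime case was completed in \cite{BCMS,BNT}, and carried over to higher dimension by Camere--Cattaneo \cite{CC} and Brandhorst--Cattaneo \cite{BC}.

For composite order a new difficulty appears. Even on a very general member of its family, the automorphism may act non-trivially on the N\'eron--Severi group, and the part that it moves is a definite lattice which must contain no roots. For K3 surfaces the problem was solved by Brandhorst--Hofmann \cite{BH} with a computer; see also \cite{ACV} for order $9$. For fourfolds, the results that we know of concern special classes: actions which are trivial on the N\'eron--Severi group \cite{Mul}, extensions of maximal symplectic groups \cite{Waw}, and automorphisms of cubic fourfolds \cite{May,FZ}.

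In this paper we treat all odd orders. Let $G$ be a cyclic group of odd order $N$ acting faithfully on $X$, and let $e>1$ be the order of its action on the symplectic form. The action is \emph{purely non-symplectic} if $e=N$. A \emph{family} is a class of pairs $(X,G)$ for the equivalence relation generated by deformation and birational conjugation, as in \cite{BC}. It is \emph{natural} if it contains a pair $(\Sigma^{[2]},G)$ with $G\subset\Aut(\Sigma)$. The members of a non-natural family are in particular non-natural in the sense of \cite{BCS}.

\begin{theorem}\label{main}
There are exactly $50$ families of non-symplectic cyclic actions of odd composite order on fourfolds of $K3^{[2]}$-type:
\[
\begin{array}{l|cccccc|cccccc}
N&9&15&21&25&27&33&9&15&15&21&21&33\\
e&9&15&21&25&27&33&3&3&5&3&7&3\\ \hline
\text{families}&13&10&4&1&2&1&3&6&5&3&1&1\\
\text{non-natural}&0&2&0&0&0&0&3&3&1&2&0&1
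\end{array}
\]
Their invariant lattices $T$ are those of Tables~\ref{tab1} and \ref{tab2}, and $T$ determines the isometry class of $S$. Each row is realized by exactly one family, except for two rows which are realized by exactly two. Such a family is natural if and only if $T$ contains a vector of square $-2$.
\end{theorem}

Together with the known results for prime order, this completes the classification for odd order. The two non-natural families with $e=N=15$ have $T=U(5)\oplus\lat{-10}$, and they come from the root system $H_4$. We do not treat even orders, and we do not count the biregular deformation types inside a family, which depend on a choice of K\"ahler chamber (see \cite{Jou,BCS2}).

We decompose an isometry into Hermitian lattices over cyclotomic integers, following \cite{BC,BH}, and we handle symplectic powers through the Leech lattice, following \cite{Mon2,HM2}. The main work is to determine the definite lattices and their gluings. No computer is used. Section~\ref{s2} contains the lattice theory, and Section~\ref{s3} translates the problem into it. Section~\ref{s4} treats the case $e=N$, Section~\ref{s5} treats the case $e<N$, and Section~\ref{s6} concludes.

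\section{Preliminary results on lattices with an isometry}\label{s2}

\subsection{Conventions}
Lattices are even and non-degenerate, and a \emph{root} is a vector of square $-2$. The lattices $A_k$, $E_k$ are negative definite, $U$ is the hyperbolic plane, and
\[
K_7=\begin{pmatrix}-4&1\\1&-2\end{pmatrix},\qquad
H_d=\begin{pmatrix}(d-1)/2&1\\1&-2\end{pmatrix},\qquad
V=\begin{pmatrix}0&3\\3&-2\end{pmatrix}.
\]
We write $A_M=M^\vee/M$ for the discriminant form of $M$, and $\ell(A_M)$ for its minimal number of generators. Milgram's formula says that $\sgn A_M\equiv s_+-s_-\bmod 8$ if $M$ has signature $(s_+,s_-)$. For $p$ odd and $a>0$ there are two non-degenerate forms on $\F_p^a$, and their signatures differ by $4$. We use Nikulin's theory of gluing \cite{Nik1} freely, together with the following facts.

\begin{theorem}\label{genus}
Let $M$ be an indefinite lattice of rank at least $3$.
\begin{enumerate}
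\item \cite[Theorem 1.14.2]{Nik1} If $\ell(A_M)\leq\rank M-2$, then $M$ is unique in its genus and $O(M)\to O(A_M)$ is surjective.
\item \cite[Chapter 15, Theorem 19]{CS} If $A_M$ has squarefree exponent, then $M$ is unique in its genus.
\end{enumerate}
\end{theorem}

By Rogers' bound for sphere packings \cite[Table 1.2]{CS}, a negative definite lattice $C$ without roots satisfies
\begin{equation}\label{rogers}
\begin{array}{c|cccccccc}
\rank C&2&4&6&8&10&12&14&16\\ \hline
|A_C|\geq&12&58&151&249&282&232&145&72
\end{array}
\end{equation}

\subsection{Cyclotomic lattices}
Let $d\in\{3,5,7,9,15,21,25,27,33\}$, $\zeta=\zeta_d=\exp(2\pi i/d)$ and $\cO=\Z[\zeta]$. This ring is principal. A \emph{$\Phi_d$-lattice} is a lattice $R$ with an isometry $g$ annihilated by the cyclotomic polynomial $\Phi_d$. Isomorphisms of such lattices, and of their discriminant forms, commute with $g$. The lattice $R$ is a free $\cO$-module, of rank $m$ say, and its form is the trace of a Hermitian form. We say that $R$ is \emph{of K3 type} if it has signature $(2,*)$ and the positive directions lie in the sum of the eigenspaces of $\zeta^{\pm1}$.

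We recall the local structure \cite{Jac}. The extension $\Q(\zeta)/\Q(\zeta+\zeta^{-1})$ is unramified at all finite primes, except at $1-\zeta$ when $d$ is a power of a prime $p$. At an unramified prime, $R$ has an orthogonal basis. At the ramified prime it has Jordan blocks of ranks $c_0,c_1,\dots$, indexed so that the $p$-part of $A_R$ is $\bigoplus_j(\cO/(1-\zeta)^j)^{c_j}$. The different has odd valuation. Hence the blocks with $j$ odd have an orthogonal basis, while those with $j$ even are sums of hyperbolic planes and have even rank. At every prime, the block on which the trace form is unimodular is determined by its rank.

\begin{lemma}\label{exist}
Let $A$ be a finite quadratic form of odd order with an isometry annihilated by $\Phi_d$, generated over $\cO$ by $m$ elements. If $d$ is a power of $p$, assume that the minimal number of generators of its $p$-part over $\cO$ has the parity of $m$. Then $\sgn A\equiv-m\varphi(d)\bmod 4$. Moreover, $A$ is the discriminant form of a $\Phi_d$-lattice of K3 type and $\cO$-rank $m$ if and only if $\sgn A\equiv4-m\varphi(d)\bmod 8$.
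\end{lemma}

\begin{proof}
The form $A$ has a Jordan decomposition as above. Lift its blocks and add unimodular ones, to get local lattices of rank $m$. By Landherr's theorem (see \cite{Shi}), the only obstruction to a global lattice with these completions and prescribed signatures is the product formula. It changes sign when one negative direction of the Hermitian form is made positive. So the local lattices come either from a negative definite lattice or from one of K3 type, and Milgram's formula decides which.
\end{proof}

Consider the following triples $(d,p,I)$, where $p\mid d$ is prime and $I\subset\cO$ is an ideal:
\begin{itemize}
\item $d$ is a power of $p$ and $I=(1-\zeta)$, or $d\in\{9,27\}$ and $I=(1-\zeta)^3$;
\item $(d,p)\in\{(15,3),(15,5),(21,7)\}$ and $I=(1-\zeta_p)$, or $d=33$ and $I=\cO$.
\end{itemize}
The groups of elements $\lambda\in\cO/I$ with $\lambda\bar\lambda=1$ have orders $2,6,10,6,6,1$ respectively. They consist of the classes of the $\pm\zeta^i$.

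\begin{lemma}\label{unique}
Let $(d,p,I)$ be as above. Let $R,R'$ be $\Phi_d$-lattices of K3 type with the same rank and isomorphic discriminant forms, whose $p$-parts are killed by $I$. Then every isomorphism $\psi$ between these $p$-parts is induced by an isomorphism $R\to R'$.
\end{lemma}

\begin{proof}
We first work over $\Z_p$. Split off the unimodular blocks, leaving $R_+$ and $R'_+$, and lift $\psi$ to an $\cO$-linear map $f\colon R_+^\vee\to R_+'^\vee$. It is bijective by Nakayama's lemma. The self-adjoint map $u=f^*f$ satisfies $(u-1)R_+^\vee\subset R_+$. So the binomial series $u^{-1/2}$ converges, and $fu^{-1/2}$ is an isometry inducing $\psi$. The same argument shows that $R$ and $R'$ are isomorphic at all other primes.

By Landherr's theorem we may identify $R_\Q$ with $R'_\Q$. The local isomorphisms then form an adelic point $\phi$ of the unitary group. We may modify $\phi$ by local automorphisms of $R$ which are trivial on the $p$-part of $A_R$. Their determinants include all units $\lambda$ of norm one with $\lambda\equiv1\bmod I$. Indeed, we can multiply a summand of rank one by $\lambda$, or act on a hyperbolic plane by $\mathrm{diag}(\mu,\bar\mu^{-1})$ with $\mu=(1+\lambda)/2$.

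Since $\cO$ is principal, $\det\phi$ is the product of a global element $\beta/\bar\beta$ and a unit of norm one, and this unit is congruent to some $\pm\zeta^i$ modulo $I$. So after such a modification, and composition with a rational isometry, we have $\det\phi=1$. The special unitary group is trivial or non-compact at a real place, and strong approximation \cite{Shi} gives the result.
\end{proof}

\subsection{Definite lattices without roots}
Let $p\in\{3,5\}$. On a negative definite $\Phi_p$-lattice we normalize the Hermitian form $h$ by
\[
(x,y)=-\Tr\bigl(\tfrac1p(1-\zeta)(1-\bar\zeta)\,h(x,y)\bigr),
\]
and we put $h(x)=h(x,x)$. Then $A_{p-1}^{\oplus n}$ is the Hermitian lattice $I_n$ with orthonormal basis $e_1,\dots,e_n$. For $p=3$ we write $\omega=\zeta_3$ and $\theta=\omega-\bar\omega$. The overlattices of $I_n$ are then the lattices $I_n+\theta^{-1}D$, where $D\subset\F_3^n$ is a self-orthogonal code. If $n\leq5$, the non-zero words of $D$ have weight $3$.

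We call a negative definite $\Phi_p$-lattice \emph{standard of type $(n,a)$} if it has $\cO$-rank $n$ and its discriminant group is $\F_p^a$ with trivial action. Then $a\leq n$ and $a\equiv n\bmod 2$.

\begin{lemma}\label{standard}
A standard lattice of type $(n,a)$ contains $I_n$ in each of these cases: $p=3$, $n\leq8$ and $n+a\leq10$; $p=5$ and $n\leq3$; $p=5$, $n=4$ and the lattice has a root.
\end{lemma}

\begin{proof}
In all cases there is a root, by \eqref{rogers}. Its orbit spans a root lattice of rank $p-1$ with an isometry of order $p$, that is, a copy of $I_1$. Since $g$ is trivial on $A_{I_1}$, the orthogonal complement is standard of type $(n-1,a')$ with $a'\leq a+1$. We conclude by induction.
\end{proof}

Let $C$ be a negative definite $\Phi_p$-lattice of $\cO$-rank $m$ with
\begin{equation}\label{shape}
A_C\cong\cO/q\oplus(\cO/(1-\zeta))^a,\qquad (p,q)\in\{(3,5),(3,7),(5,3)\}.
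\end{equation}
There is only one non-degenerate Hermitian form on $\cO/q$. So we can glue $C$ along its $q$-part to a lattice $\cO x$ with $h(x)=q$. We obtain a standard lattice $C_0$ of type $(m+1,a+1)$, with $C=x^\perp$ and $h(x,C_0)\subset\cO$. If $C_0$ contains $I_{m+1}$, then $x\in I_{m+1}$. If moreover $C$ has no roots, then no coordinate of $x$ vanishes.

\begin{lemma}\label{eis}
Let $C$ be as in \eqref{shape} and without roots, with $p=3$, $m\leq7$ and $m+a\leq8$. If $q=7$, assume $m\leq5$. Then $a=m$, and $C$ is the orthogonal complement $P^q_m$ in $I_{m+1}$ of one of the vectors
\begin{align*}
q=5:&\quad(1,2),\ (1,1,\theta),\ (1,1,1,1,1);\\
q=7:&\quad(\theta,2),\ (1,\theta,\theta),\ (1,1,1,2),\ (1,1,1,1,\theta).
\end{align*}
Conversely, these complements satisfy \eqref{shape} and have no roots.
\end{lemma}

\begin{proof}
By Lemma~\ref{standard}, $C_0=I_{m+1}+\theta^{-1}D$. The non-zero norms below $7$ in $\Z[\omega]$ are $1,3,4$, so $x$ is in the list up to a monomial transformation.

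Suppose $D\neq0$. After a signed permutation, $D$ contains $(1,1,1,0,\dots)$. Then $C_0$ contains the roots $\theta^{-1}(\omega^i,\omega^j,\omega^k,0,\dots)$, and $x_1+x_2+x_3\equiv0\bmod\theta$. Up to order, a common sign and cube roots of unity, $(x_1,x_2,x_3)$ is therefore $(1,1,1)$, $(1,-1,\pm\theta)$ or $(1,1,-2)$. The relations $1+\omega+\bar\omega=0$, $\omega-\bar\omega=\theta$ and $1+1=2$ show that one of these roots is orthogonal to $x$. Hence $D=0$. The converse is clear.
\end{proof}

\begin{lemma}\label{ico}
For $p=5$ and $m=1,2,3$ there is exactly one lattice $Q_m$ as in \eqref{shape} without roots, and it has $a=m$. The image of $\Aut(Q_3)$ in the orthogonal group $O_3(\F_5)=\{\pm1\}\times\mathrm{PGL}_2(\F_5)$ of the $5$-part of $A_{Q_3}$ lies in $\{\pm1\}\times\mathrm{PSL}_2(\F_5)$.
\end{lemma}

\begin{proof}
Put $t=\zeta+\zeta^{-1}$, so that $t^2=1-t$. The totally positive units of $\Z[t]$ are squares, so $Q_1=A_4(3)$. For $0\neq y\in\cO$, the trace of $y\bar y$ from $\Q(t)$ to $\Q$ is at least $2$, with equality only for roots of unity. Hence a vector of $I_n$ with $h=3$ and no zero coordinate has $n\leq3$, and it is equivalent to $(1,1,1)$ if $n=3$. For $m=2$, the value $a=0$ is excluded by \eqref{rogers}. So $C_0=I_3$ and $Q_2=(1,1,1)^\perp$.

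Let $m=3$. Then $C_0$ does not contain $I_4$, so it has no roots, and its type is $(4,4)$ by \eqref{rogers}. Such a lattice embeds primitively in the K3 lattice, and is the coinvariant lattice of a symplectic automorphism of order $5$ of a K3 surface. It is therefore unique \cite[Theorems 4.3 and 4.7]{Nik2}. We now exhibit it.

Let $\mathcal H$ be the even unimodular $\Z[t]$-lattice spanned by the root system $H_4$, whose roots are the vectors with $\beta\cdot\beta=2$. Give $\mathcal H\otimes_{\Z[t]}\cO$ the induced Hermitian form. It is standard of type $(4,4)$. Let $x$ be a vector with $h(x)=k\in\{1,2,3\}$, and write
\[
\zeta^ix=-\beta_{i-1}+\zeta\beta_i,\qquad \beta_i\in\mathcal H,\qquad n_i=\tfrac12\beta_i\cdot\beta_i\qquad(i\in\Z/5).
\]
Then $\beta_{i+1}=t\beta_i-\beta_{i-1}$ and $k=2n_{i-1}+2n_i-t\,\beta_{i-1}\cdot\beta_i$. It follows that
\[
n_{i-1}+(2-t^2)n_i+n_{i+1}=k,\qquad \sum_in_i=k(1+t^2).
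\]
Define $\tau(u+wt^2)=u+w$ for $u,w\in\Z$. On totally positive elements $\tau\geq1$, with equality only for $1$ and $t^2$. Moreover $\sum\tau(n_i)=2k$.

If $k\leq2$, some $\beta_i$ vanishes. Then $k=2$ and $x$ is a power of $\zeta$ times a root of $H_4$. So our lattice does not contain $I_1$. It has no roots, and is thus $C_0$. Since the Coxeter graph is connected and has no symmetry, it also follows that $\Aut(C_0)=\mu_5\times W(H_4)$.

If $k=3$, no $\beta_i$ vanishes, so four consecutive $n_i$ lie in $\{1,t^2\}$. Now $n_i=t^2$ forces $n_{i-1}+n_{i+1}=2+t^2$, so the two middle terms equal $1$. Up to a power of $\zeta$ we get $x=-\beta+\zeta\beta'$, where $\beta,\beta'$ are roots with $\beta\cdot\beta'=t^{-1}$. These pairs are the oriented edges of the $600$-cell, and they form one orbit of $W(H_4)$. This proves that $Q_3=x^\perp$ exists and is unique.

An automorphism of $Q_3$ acts on $\cO/3$ by some $\pm\zeta^i$, so it extends to an automorphism of $C_0$ preserving $\cO x$. Consider $C_0/(1-\zeta)C_0=\F_5^4$ with the form $h/2$. The group $\Aut(C_0)$ acts on it by products of reflections in vectors of norm $1$, hence with trivial spinor norm. The class $\bar x$ has norm $3/2=4$, which is a square. So $\Aut(Q_3)$ acts with trivial spinor norm on $\bar x^\perp$, which is the $5$-part of $A_{Q_3}$ up to scaling. The kernel of this spinor norm contains $-1\in\Aut(Q_3)$, so it is $\{\pm1\}\times\mathrm{PSL}_2(\F_5)$.
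\end{proof}

\section{Automorphisms and isometries of the Mukai lattice}\label{s3}

\subsection{Admissible triples}
Let $\La=U^{\oplus4}\oplus E_8^{\oplus2}$ and let $v\in\La$ have square $2$. Then $L=v^\perp$ is isometric to $H^2(X,\Z)$, and $O(L)$ is the stabilizer of $v$. For $g\in O(L)$ of odd order $N$ we put
\[
\La_d=\ker\Phi_d(g)\subset\La,\qquad\rank\La_d=m_d\,\varphi(d),\qquad T=\La_1\cap L.
\]

\begin{defi}
Let $e>1$ divide $N$. The triple $(\La,g,v)$ is \emph{admissible} of type $(N,e)$ if $\La_1$ has signature $(2,*)$, the lattice $\La_e$ is of K3 type, and the negative definite lattice $C=(\La_1\oplus\La_e)^\perp$ has no roots. Two triples are \emph{equivalent} if an isometry carries $v$ to $v'$ and $g$ to $g'^k$ with $k\equiv1\bmod e$.
\end{defi}

The next statement is a standard consequence of the Torelli theorem; compare \cite{BCS2,BC}.

\begin{prop}\label{dict}
The families with invariants $(N,e)$ correspond bijectively to the equivalence classes of admissible triples of type $(N,e)$. A family has $m_e-1$ moduli. It is natural if and only if $\lat{-2}$ is an orthogonal summand of $T$.
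\end{prop}

\begin{proof}
The K\"ahler cone of $X$ is a chamber for the hyperplanes orthogonal to the \emph{wall divisors}. These are the integral $(1,1)$-classes of square $-2$, and those of square $-10$ and divisibility $2$ \cite{Mon1}. Each chamber is the K\"ahler cone of a marked manifold with the same period. The monodromy group is $O^+(L)$, which does not contain $-1$, and birational self-maps act faithfully on $H^2$ (see \cite{Mar}).

Given $(X,G)$, take a generator which multiplies the symplectic form by $\zeta_e$. The lattice $C$ is of type $(1,1)$ and orthogonal to an invariant K\"ahler class. So the triple is admissible, and its class depends only on the family.

Conversely, fix an admissible triple. Let $\B$ be the ball of positive lines in the $\zeta_e$-eigenspace; it has dimension $m_e-1$. Let $\B^\circ$ be the complement of the loci $\delta^\perp$, where $\delta\in T^\perp\cap L$ is a root. Since $\delta\notin C$, these form a locally finite set of hyperplanes, so $\B^\circ$ is non-empty and connected. As $N$ is odd, $T^\perp\cap L$ is unimodular at $2$ and has no primitive vector of divisibility $2$. Hence, for a period in $\B^\circ$, some chamber meets $T\otimes\mathbb R$. By \cite[Theorem 1.3]{Mar}, $g$ is then induced by an automorphism.

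Any pair with this triple has its period in $\B^\circ$, and deforms over a neighbourhood of that period \cite[\S4]{BCS}. It remains to compare two pairs with the same period. After changing the sign of a marking, they are related by an equivariant Hodge isometry which is a parallel transport operator. By \cite[Theorem 1.6]{Mar} it factors uniquely as $w\circ f^*$, where $f$ is birational and $w$ is a product of reflections in prime exceptional divisors. By uniqueness $f^*$ is equivariant, and so is $f$.

In a natural family, half the exceptional divisor spans a summand $\lat{-2}$ of $T$. Conversely, such a summand has divisibility $2$ in $L$, so its orthogonal complement is the K3 lattice. Since $C$ has no roots, the Torelli theorem realizes $g$ on a K3 surface. The Hilbert square of this surface has the given triple.
\end{proof}

\subsection{Restrictions on the invariant lattice}
The lattice $\La_1$ has odd discriminant, so $A_T=A_{\La_1}\oplus A_{\lat{-2}}$. Giving $T$ is the same as giving $(\La_1,v)$. The presence of $v$ has two consequences, the second of which is the obstruction found in \cite{BCS} for $(p,m,a)=(3,9,5)$.

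\begin{lemma}\label{nov}
Let $M$ be a lattice of odd discriminant which represents $2$. Then $\ell(A_M)<\rank M$. If $M$ has signature $(2,4)$, then $A_M\not\cong\F_3^5$.
\end{lemma}

\begin{proof}
The vector of square $2$ splits off at every odd prime. A lattice of signature $(2,4)$ with discriminant group $\F_3^5$ is in the genus of $U(3)^{\oplus2}\oplus A_2$, so all its squares are $0$ or $1$ modulo $3$.
\end{proof}

Suppose that $N=pq$ with $p\neq q$ prime. Then $\La\otimes\Z_p$ is the orthogonal sum of two unimodular lattices, containing $\La_1\oplus\La_p$ and $\La_q\oplus\La_{pq}$ respectively. This has two consequences.
\begin{itemize}
\item The $p$-parts of $A_{\La_1}$ and $A_{\La_p}$ are opposite forms on $\F_p^{a_p}$, with trivial action. Here $a_p\leq m_p$ and $a_p\equiv m_p\bmod2$.
\item The $p$-parts of $A_{\La_q}$ and $A_{\La_{pq}}$ are opposite Hermitian modules over the ring $\Z[\zeta_q]/p$.
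\end{itemize}
In all the cases below, this ring is a field or a product of two fields exchanged by conjugation. So the module is free and is determined by its rank $b_p\leq\min(m_q,m_{pq})$. Its signature is $4b_p$ in the first case and $0$ in the second. We define $a_q$ and $b_q$ symmetrically. The $A_{\La_d}$ have no other primary parts.

\section{Purely non-symplectic automorphisms}\label{s4}

Let $e=N$ be odd and composite. Since $\varphi(N)\leq22$, we have $N\in\{9,15,21,25,27,33\}$. Put $M=\La_N^\perp$, an overlattice of $\La_1\oplus C$.

In every case below, $A_M$ turns out to be a $p$-group to which Lemma~\ref{unique} applies. The triple is then determined by $(M,g|_M,v)$. Conversely, suppose that $M$ has signature $(2,22-m_N\varphi(N))$ and that $A_M$ satisfies the hypotheses of Lemma~\ref{exist}. Then the signature condition of that lemma holds for $A_M(-1)$, and we can glue $M$ to a lattice $\La_N$ of K3 type. So it suffices to classify the possible $(M,g|_M,v)$.

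\subsection{Orders 15, 21 and 33}

\begin{prop}\label{pq}
For $N=15,21,33$ there are $10,4,1$ classes of admissible triples of type $(N,N)$. They are those of Table~\ref{tab1}.
\end{prop}

\begin{proof}
We first determine $C$.

\emph{The case $N=33$.} Here $m_{33}=1$, $m_{11}=0$ and $m_3\leq1$. Milgram's formula for $\La_{33}$ shows that $b_{11}$ is even, hence zero. So $\La_3$ is standard, and $C=0$ by Lemma~\ref{standard}.

\emph{The case $N=21$.} Here $m_{21}=1$, and Milgram's formula gives $b_3=0$. A non-zero $\La_7$ would have rank $6$ and discriminant $7$, contradicting \eqref{rogers}. So $C=\La_3$, $m_1=12-2m_3$ and $a_3<m_1$. If $b_7=0$, then $C=0$ by Lemma~\ref{standard}. If $b_7=1$, Lemma~\ref{eis} gives $C=P^7_{m_3}$ and $a_3=m_3$, so $m_3\leq3$.

\emph{The case $N=15$.} Milgram's formula shows that $b_3+b_5$ is odd. Since
\[
m_1+2m_3+4m_5+8m_{15}=24,\qquad m_1\geq2,
\]
we get $b_3+b_5=1$.

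If $b_5=1$, then $\La_5$ is standard with $m_5\leq3$, so it is zero. We have $a_3<m_1\leq16-2m_3$, and $(m_3,a_3)=(5,5)$ is excluded by Lemma~\ref{nov}. Hence $m_3+a_3\leq8$, and Lemma~\ref{eis} gives $C=P^5_{m_3}$ with $m_3\in\{1,2,4\}$.

If $b_3=1$, then $\La_3$ is standard with $m_3\leq5$, so it is zero. Lemma~\ref{ico} gives $C=Q_{m_5}$.

\emph{Existence.} The condition $m_1\geq2$ now leaves exactly the rows of the table. In each of them $C=\La_p$ for a single $p$, and $A_{\La_1}=\F_p^{m_p}$. The lattice $T$ of the table has the required rank and discriminant group, and it is unique in its genus. By Milgram's formula, the $p$-parts of $A_T$ and $A_C$ are opposite. Gluing along them produces $M$.

\emph{Uniqueness.} The classes in a given row are the double cosets
\[
O(T)\backslash O(\F_p^{m_p})/\Aut(C).
\]
The group $O(T)$ surjects onto $O(\F_p^{m_p})$ by Theorem~\ref{genus}(1), except possibly for two lattices. For $T=U(3)\oplus\lat{-2}$, the subgroup $O(U(3))$ already surjects. The other lattice is $T=U(5)\oplus\lat{-10}$, with $C=Q_3$. Up to scaling, it is the lattice of integral $2\times2$ matrices of trace zero, so $O(T)=\{\pm1\}\times\mathrm{PGL}_2(\Z)$. Since $-1$ is a square modulo $5$, the image of $O(T)$ is $\{\pm1\}\times\mathrm{PSL}_2(\F_5)$. By Lemma~\ref{ico} there are exactly two double cosets.
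\end{proof}

\subsection{Orders 9, 25 and 27}
We shall meet the $\Phi_3$-lattices
\[
C_n=\Bigl\{x\in I_n\ \Big|\ \sum x_i\equiv0\bmod\theta\Bigr\}\qquad(n\geq1).
\]
They have no roots, and discriminant $3^{n+2}$. Their Jordan ranks are $(c_1,c_3)=(n-1,1)$ if $3\nmid n$, and $(c_1,c_2)=(n-2,2)$ if $3\mid n$.

\begin{prop}\label{power}
For $N=9,25,27$ there are $13,1,2$ classes of admissible triples of type $(N,N)$. They are those of Table~\ref{tab1}.
\end{prop}

\begin{proof}
For $N=25$, the lattice $M$ has rank $4$. So $M=\La_1$ and $A_M=\F_5$, which gives $T=H_5\oplus\lat{-2}$.

Let $N=9$ and $k=m_9\leq3$. The lattice $M$ is the invariant lattice of $g^3$, so $A_M=\F_3^a$ and $\sgn A_M\equiv6k-20$. Let $n_j$ be the number of Jordan blocks of size $j$ of $g$ on $A_M$. These are the Jordan ranks of $\La_9$. So $n_2$ is even, and $k-n_1-n_2-n_3$ is even and non-negative. For $k=3$, Lemma~\ref{nov} gives $a\leq3$. The possible block sizes are therefore
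\begin{align*}
k=1:&\quad(1),\ (3);\\
k=2:&\quad\emptyset,\ (1,1),\ (1,3),\ (2,2),\ (3,3);\\
k=3:&\quad(1),\ (1,1,1),\ (3).
\end{align*}
For $N=27$, the lattice $M$ has rank $6$, so $g^3$ is again trivial on it. There is one block, of size $1$ or $3$. Thus the analysis of $k=3$ also covers $N=27$.

\emph{Step 1: the gluing data.} Here $C=\La_3$, and we put $n=m_3$. The projection $M^\vee\to C^\vee$ is onto, so $(1-g)M^\vee=\theta C^\vee$ and $(1-g)A_M\cong\theta A_C$. Hence the Jordan ranks of $C$ satisfy $c_2=n_2$, $c_3=n_3$, and $c_j=0$ for $j>3$.

Let $H=(M^\vee\cap C_\Q)/C\subset A_C$. This group contains $\theta A_C$, and it embeds isometrically in the kernel of $1+g+g^2$ on $A_M$. The group $H^\perp\cong M/(\La_1\oplus C)$ is an $\F_3$-vector space which embeds in $A_{\La_1}$. By Lemma~\ref{nov},
\begin{equation}\label{glue}
\dim H^\perp\leq23-6k-2n,\qquad |A_{\La_1}|=3^a\,|A_C|/|H|^2.
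\end{equation}
Since $3M^\vee\subset M$, we have $3A_{\La_1}\cong3A_C$. So $A_{\La_1}$ has $n_3$ cyclic factors of order $9$, and its other factors have order $3$. A summand $C_i$ of $C$ with $3\nmid i$ has the dual vector $\frac13(1,\dots,1)$, of square $-2i/9$. The corresponding generator of order $9$ of $A_{\La_1}$ has square $2i/9$ modulo $\frac13\Z$. Together with Milgram's formula, these facts will determine the form $A_{\La_1}$.

\emph{Step 2: trivial action on $A_M$.} Then $C$ is standard of type $(n,c_1)$. If $k\geq2$, then $n\leq5$. If $k=1$, then $n\leq8$ and $c_1\leq18-2n$ by \eqref{glue}. So $n+c_1\leq10$, unless $n=c_1=6$. In that case $\La_1$ has signature $(2,4)$ and $A_{\La_1}=\F_3^5$, against Lemma~\ref{nov}. By Lemma~\ref{standard}, $C=0$.

\emph{Step 3: one block of size $3$.} Write $C\otimes\Z_3=C'\oplus\lat{\theta y}$, where $h(y)$ is a unit. Adjoining $y$ gives a standard overlattice $\widetilde C$ of type $(n,c_1+1)$, in which $C$ is defined by $h(\,\cdot\,,y)\equiv0\bmod\theta$. If $k\geq2$, then $n\leq5$. If $k=1$, then $H=\theta A_C$ and $c_1+1\leq17-2n$. In both cases $\widetilde C\supset I_n$ by Lemma~\ref{standard}.

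The coordinates of $y$ are integral. They are units, because $e_i\notin C$. Hence $h(y)\equiv n\bmod3$, and $3\nmid n$. The plane $\theta A_C$ is spanned by $y$, which generates its radical, and by $y/\theta$, of square $-2n/3$. If $a=3$, this forces $\sgn A_M\equiv-2$ when $n\equiv1\bmod 3$, and $\sgn A_M\equiv-6$ when $n\equiv2\bmod3$. So $n\in\{2,5\}$ for $k=1$, and $n=1$ for $k=3$.

We now use the following observation.
\begin{quote}
$(*)$ If $n\leq5$ and $C$ is the kernel of an $\cO$-linear map $f\colon I_n+\theta^{-1}D\to\cO/\theta$, then $D=0$ and $C\cong C_n$.
\end{quote}
Indeed, all the $f(e_i)$ are non-zero. If $(1,1,1,0,\dots)\in D$, then $f$ takes three different values on the roots $\theta^{-1}(\omega^i,1,1,0,\dots)$, so one of them lies in $C$. This proves $(*)$. It settles $k=1$ and $k=3$, where $H=\theta A_C$.

Let $k=2$. Then $C=C_n$, the space $A_M$ is split of dimension $4$, and $\dim H\in\{2,3\}$. If $\dim H=2$, then $n\in\{1,2\}$ by \eqref{glue}, and $H=\theta A_C$ does embed in $A_M$. If $\dim H=3$, then $n\in\{1,2,4\}$, and each value is impossible.
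\begin{itemize}
\item For $n=1$, the $3$-torsion of $A_C$ has dimension $2$.
\item For $n=2$, $H$ is the whole $3$-torsion. It is the orthogonal sum of an isotropic line and the lines spanned by $\theta^{-1}(1,\pm1)$, both of square $-4/3$. This gives $\sgn A_M\equiv4$ instead of $0$.
\item For $n=4$, the lattice $\La_1$ has signature $(2,2)$, determinant $81$ and $\ell(A_{\La_1})=3$. By Step 1, $\La_1\otimes\Z_3\cong\lat{u}\oplus U(3)\oplus\lat{18}$. The determinant gives $u\equiv1\bmod3$, so $\La_1$ does not represent $2$.
\end{itemize}

\emph{Step 4: blocks $(3,3)$.} Now $H=\theta A_C$. Dividing the last Jordan block of $C$ by $\theta$ gives a standard lattice $\widetilde C$ of type $(n,c_1+2)$, with
\[
[\widetilde C:C]=9,\qquad\theta\widetilde C\subset C,\qquad C+\theta\widetilde C^\vee=\widetilde C.
\]
By \eqref{glue}, its type is $(2,2)$, $(3,3)$ or $(4,2)$.

In the first case $C=C_1^{\oplus2}$. As in Step 3 we find $\sgn A_M\equiv-2-2$, which is false.

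In the second case $\widetilde C=I_3$, and $C/\theta I_3$ is spanned by one word. Weight $1$ gives a root, and weight $3$ gives $C=\theta E_6$, which has $c_2=2$. So the weight is $2$ and $C=C_1\oplus C_2$. Since $-2-6\equiv\sgn A_M$, the group $H$ embeds in $A_M$.

In the third case $\widetilde C=E_6\oplus A_2$. The $72$ roots of $E_6$ represent the $24$ classes of $E_6/\theta E_6$ outside $\theta E_6^\vee$. Hence $C\cap E_6\subset\theta E_6^\vee$, and equality holds because $[E_6:\theta E_6^\vee]=9$. Then $C$ has index at most $3$ in $C+\theta\widetilde C^\vee=C+A_2$, a contradiction.

\emph{Step 5: blocks $(2,2)$.} Divide one isotropic basis vector of the last Jordan block by $\theta$. This gives a standard overlattice of index $3$. By Lemma~\ref{standard} and $(*)$ we have $C=C_n$, and $n=3$ because $c_2=2$. Thus $C=\theta E_6^\vee$ and $A_C=\F_3^5$.

The group $H^\perp$ lies in $W=\theta^{-1}C/C$, a space of dimension $3$ whose radical is the plane $\theta A_C$. It is not contained in the radical, since $H$ would then not embed in a non-degenerate space of dimension $4$. It is not $W$, since this would give $A_{\La_1}=\F_3^5$ in signature $(2,4)$. So $H^\perp$ defines a point or a line of the affine plane $\mathbb P(W)\setminus\mathbb P(\theta A_C)$. In both cases $H$ embeds in the split space $A_M$, and $A_{\La_1}$ is $\F_3$ or $\F_3^3$ respectively.

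The nine points of this affine plane are given by the minimal vectors $e_i-\omega^re_j$ of $C$, which are the flexes of the Hesse pencil. The group $\Aut(C)$ contains the complex reflections of order $3$ of $E_6$. They generate the Hessian group, which is doubly transitive on the flexes. So each of the two cases gives one orbit of subgroups $H$.

\emph{Step 6: existence and uniqueness.} We have found $13$ possibilities for $(k,a,C,H)$. In each of them Step 1 determines $A_T$, which is the discriminant form of the lattice listed in the table. Here $V$ accounts for the factor of order $9$ attached to $C_1$, and $A_2(3)$ for those attached to $C_2$ and $C_5$. All these lattices satisfy Theorem~\ref{genus}(1).

By \cite[Proposition 1.15.1]{Nik1}, the embedding $C\subset M\cap L$ is described by three data: an isometric embedding $H\to A_M$, with graph $\Gamma$; the lattice $T$; and an isometry of $A_{\La_1}$ with $\Gamma^\perp/\Gamma$. The first is unique up to $O(A_M)$ by Witt's theorem, and the others are unique by Theorem~\ref{genus}(1). So the embedding exists and is unique.

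Since $H\supset\theta A_C$, the isometry equal to $\omega$ on $C$ and to $1$ on $C^\perp$ preserves $M^\vee$, and hence $M$. By Step 1 it has the prescribed Jordan blocks on $A_M$, so Lemma~\ref{exist} applies.
\end{proof}

\section{Automorphisms with a symplectic power}\label{s5}

\subsection{The Leech lattice}
Let $e<N$. Let $G_0\subset G$ be the symplectic subgroup, and let $s\in G_0$ have prime order $q$. In this section $M\subset\La$ is the invariant lattice of $s$, and $K=M^\perp$.

By \cite{Mon2,HM2}, the group $G_0$ embeds in the isometry group $\Co$ of the (negative definite) Leech lattice, with the same coinvariant lattice. The possibilities for $s$ are as follows. We have $A_M=\F_q^{\,l}$, and $Z$ denotes the kernel of $O(K)\to O(A_K)$.
\[
\begin{array}{c|ccccc}
\text{class of }s&3B&3C&5B&7B&11A\\ \hline
(\rank M,\,l)&(12,6)&(6,5)&(8,4)&(6,3)&(4,2)\\
Z&3&3^{1+4}{:}2&5{:}2&7{:}3&
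\end{array}
\]
Let $F$ be the lattice fixed by $s$ in the Leech lattice. For the first four classes, both maps $O(K)\to O(A_K)$ and $O(F)\to O(A_F)$ are surjective, and for $3C$ one has $F=E_6^\vee(3)$ \cite{HM1}. In particular, for these four classes every isometry of $K$ extends to the Leech lattice.

We also need the following facts on $\Co$ \cite{Atlas,Kon}. There is no element of order $27$, $45$ or $63$. Every element of order $9$ has its cube in $3C$, and no element of order $3$ has coinvariant rank $6$. An element of odd composite order fixes a lattice of rank at most $4$, and rank $4$ occurs only for the orders $9$ and $15$. The classes of order $15$ or $21$ with a power in the table above are the following.
\[
\begin{array}{c|ccccc}
\text{class}&15B&15D&15E&21B&21C\\ \hline
\text{Frame shape}&3^2\,15^2/1^2\,5^2&1\cdot3\cdot5\cdot15&1^2\,15^2/3\cdot5&7\cdot21/1\cdot3&3\cdot21\\
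\text{powers}&3A,5B&3B,5B&3C,5C&3B,7A&3D,7B
\end{array}
\]

\begin{lemma}\label{orders}
Either $(N,e)=(9,3)$ and $s$ has class $3C$, or $(N,e)=(pq,p)$ with $p\neq q$ prime.
\end{lemma}

\begin{proof}
The invariant lattice of $G_0$ has rank at least $2+\varphi(e)$. So if $|G_0|$ is composite, it is $9$ or $15$, and then $e=3$ and $9\mid N$.

Suppose that $s$ can be chosen with $q^2\mid N$. Then $\varphi(q^2)$ divides $\rank K$, so $q=3$. Extend the action on $K$ of a generator of the Sylow $3$-subgroup to a $3$-element $\gamma\in\Co$. It must have order $9$, so $27\nmid N$, and we may assume that $\gamma^3=s$ on $K$. If $s$ had class $3B$, then $\gamma^3s^{-1}$ would have coinvariant rank $18-12=6$. So the class is $3C$. Now $3\mid e$ and $\varphi(e)\leq4$, so $e=3$ and $N\in\{9,45\}$. If $N=45$, the symplectic element of order $5$ is trivial on $M$, because $M$ has signature $(4,2)$. Then $g$ has order $45$ on $K$, which is impossible.

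Otherwise $|G_0|=q$ is prime to $e$. If $e$ is composite, the bound $\varphi(e)\leq\rank M-2$ leaves only $q=5$, $e=9$. Since $\Z[\zeta_9]/5$ is a field of degree $6$, the lattice $M\otimes\Z_5$ would have a Jordan block of rank at least $6$. But both of its blocks have rank $4$.
\end{proof}

\subsection{Products of two primes}

\begin{prop}\label{mixed}
The admissible triples of type $(pq,p)$ with $p\neq q$ and $q\neq11$ form $15$ classes, one for each such row of Table~\ref{tab2}. If $q=11$, then $p=3$ and $T=\lat6$.
\end{prop}

\begin{proof}
Here $C=K$. Put $(m,a,b)=(m_p,a_p,b_q)$, so that $m_1=\rank M-(p-1)m\geq2$. By Section~\ref{s3},
\[
0\leq b\leq m,\qquad0\leq l-(p-1)b<m_1,\qquad a\leq m,\qquad a<m_1,\qquad a\equiv m\bmod2.
\]
The solutions are those of the table, together with $(2,0,1)$ for $(p,q)=(3,5)$. The latter violates Milgram's formula for $\La_3$. For $q=11$, the lattice $\La_1$ has rank $2$ and discriminant $3$, so $T=\lat6$. From now on $q\neq11$, and we write $g=g_ps$ with $g_p$ of order $p$.

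\emph{The action on $K$ is determined by $b$.} If $g_p|_K$ is non-trivial, then $g|_K$ extends to an element of one of the five classes above. In that case $b>0$. Indeed, otherwise we could extend $g|_K$ by the identity on $F$, which has rank at least $6$. For $15B$ there is no fixed vector, so $b=2$. For the other classes, the bounds $b\leq m_{pq}$ and $(p-1)b\leq l$ give $b=1$. So each value of $b$ in the table comes from exactly one pair $(K,g|_K)$, up to isomorphism.

\emph{The action on $M$ is determined by $(m,a,b)$.} The $q$-parts of $A_{\La_p}$ and $A_T$ are determined by $b$. Their $p$-parts are then determined by $a$ and Milgram's formula. The lattice $T$ of the table has this discriminant form, and it is unique by Theorem~\ref{genus}(2). The lattice $\La_p$ exists by Lemma~\ref{exist}. It is unique, together with its gluing to $T$, by Lemma~\ref{unique}. Gluing $M$ to $K$ now gives an admissible triple.

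\emph{The last gluing is unique.} Two gluings differ by an element of $O(A_K)$ commuting with $g_p$. Lift it to $\phi\in O(K)$. The group $\langle s\rangle$ is characteristic in $Z$, so $\phi$ normalizes it. Hence $\phi g_p\phi^{-1}$ and $g_p$ differ by an element of the centralizer of $s$ in $Z$. This centralizer has order prime to $p$. By Sylow's theorem we can modify $\phi$ by one of its elements, so that $\phi$ commutes with $g_p$. Then $\phi$ gives an equivalence of the two triples.
\end{proof}

\subsection{Fano varieties of lines on cubic fourfolds}
The two remaining types come from cubics. The cubics which appear are known \cite{GL,May}; we show that they account for all the families.

Suppose that $\eta\in T$ has square $6$ and divisibility $2$ in $L$. Put $R=\eta^\perp\subset L$, so that $A_R=\F_3$. A \emph{long root} is a vector $\delta\in R$ of square $-6$ with $\delta/3\in R^\vee$. By Laza \cite{Laz} and Looijenga \cite{Loo}, a point $x\in\B$ is the period of a smooth cubic fourfold $Y$ if the negative definite lattice $R\cap x^\perp$ has neither roots nor long roots. By the Torelli theorem \cite{Voi,Zhe}, $Y$ is then unique and $G$ acts on it linearly. The induced action on the Fano variety of lines has the given triple \cite{BD}.

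If $\delta\in R\cap x^\perp$ is a long root, then $(\delta-s\delta)/3$ lies in $K$ and has square at least $-24/9$, so it vanishes. Thus all such long roots lie in $M$.

\begin{prop}\label{cubic}
There is one family of type $(33,3)$. There are three families of type $(9,3)$: two with $T=\lat6$, and one with $T=U(3)\oplus\lat{-18}$.
\end{prop}

\begin{proof}
\emph{The type $(33,3)$.} Here $T=\Z\eta$ and $R\cap x^\perp=K$, so we get a smooth cubic. By \cite{GL}, the only one with an automorphism of order $11$ is
\[
x_0^3+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1=0,
\]
where $s$ acts diagonally with six distinct eigenvalues. So $G$ is the group of diagonal automorphisms. This group is cyclic of order $33$ and has $e=3$.

\emph{The lattices for the type $(9,3)$.} The lattice $M\cap L$ has rank $5$ and discriminant group $\F_3^5\oplus\F_2$. So it is $P(3)$, where $P$ has signature $(3,2)$ and discriminant $2$. The coinvariant lattice of $g$ in $P$ has discriminant $3^a$, with $a\equiv m_3\bmod 2$ and $a\leq\min(m_3,5-2m_3)$. Hence $(m_3,a)$ is $(2,0)$ or $(1,1)$. The invariant lattice in $P$ is $\lat2$ or $U\oplus\lat{-6}$ respectively, which gives the two lattices $T$. Both contain a class $\eta$ as above; in the second, take $(2,2,1)$.

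\emph{Every $x\in\B$ is the period of a smooth cubic.} If $\delta\in R\cap x^\perp$ is a long root, then one of $(\eta\pm\delta)/3$ lies in $M\cap L=P(3)$. This is absurd, as its product with $\eta$ is $2$.

If $\delta\in R\cap x^\perp$ is a root, it lies neither in $P(3)$ nor in $K$. Its projection $\delta_K\in K^\vee$ satisfies $3\delta_K^2=(\delta-s\delta)^2\leq-4$ and $\delta_K^2>-2$, so $\delta_K^2=-4/3$. In the Leech lattice, $\delta_K$ is glued to a class of $A_F$ of square $-2/3$. These classes form one orbit of $O(F)$ by Witt's theorem, and $F^\vee=E_6(1/3)$. So each of them contains a vector of square $-2/3$. We obtain a root in the Leech lattice, a contradiction.

\emph{The cubics.} Since $\rank K=18$, Fu's classification \cite{Fu} gives
\[
s=\mathrm{diag}(\omega,\omega,\omega,1,1,1),\qquad Y=\{f_1(x_0,x_1,x_2)+f_2(x_3,x_4,x_5)=0\}.
\]
The generator of $G$ lifts to a pair $(g_1,g_2)$, where $g_i$ preserves $f_i$, and $g_1^3,g_2^3$ are distinct cube roots of unity. It multiplies the symplectic form by $\det g_1\det g_2$ \cite[\S6.2]{BCS}, and this product must be $\omega$.

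By smoothness, the set of eigenvalues of $g_i$ is stable under $\lambda\mapsto\lambda^{-2}$. So if $g_i^3\neq1$, then $g_i=\mathrm{diag}(\lambda,\lambda^{-2},\lambda^4)$ with $\det g_i=\lambda^3$, and $f_i=y_0^2y_1+y_1^2y_2+y_2^2y_0$ in suitable coordinates. This cannot happen for both indices, since the action would then be symplectic. Say $g_2^3=1$. After multiplying the pair by a scalar, there are three cases:
\begin{enumerate}
\item $g_2=1$, the form $f_2$ is arbitrary, and $\lambda^3=\omega$;
\item $g_2=\mathrm{diag}(1,\omega,\bar\omega)$, the form $f_2$ is in the Hesse pencil, and $\lambda^3=\omega$;
\item $g_2=\mathrm{diag}(1,1,\bar\omega)$, the form $f_2$ is the Fermat cubic, and $\lambda^3=\bar\omega$.
\end{enumerate}
Each case is a connected family. The third is rigid, so it has $m_3=1$. The first two have one modulus, so they have $m_3=2$. Their triples are inequivalent, because the multiplicities of the eigenvalues on $\mathbb C^6$ are constant over $\B$.
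\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dict} we have to count admissible triples. Propositions~\ref{pq} and \ref{power} give $31$ classes with $e=N$. Lemma~\ref{orders} and Propositions~\ref{mixed} and \ref{cubic} give $19$ classes with $e<N$.

The discriminant form of $S$ is opposite to the odd part of $A_T$, and $\ell(A_S)\leq\rank S-2$ in every row. So $T$ determines $S$ by Theorem~\ref{genus}(1).

In the rows marked $\clubsuit$, the lattice $\lat{-2}$ is a summand of $T$, so the family is natural. In the other rows, either $T$ is positive definite, or its form is divisible by an odd prime, or all its squares are $0$ or $\pm1$ modulo $5$. So $T$ has no roots, and the family is not natural.
\end{proof}

\appendix
\section{Tables of invariant lattices}

Natural families are marked $\clubsuit$. Each row is one family, except those marked $(\times2)$.

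\begin{table}[!ht]
\[
\begin{array}{c|c|c|c|c|l}
&N&m_N&|A_{\La_N}|&C&T\\ \hline
\clubsuit&9&1&3&0&U\oplus E_6\oplus E_8\oplus\lat{-2}\\
\clubsuit&9&1&3^3&C_2&U\oplus E_8\oplus A_2(3)\oplus\lat{-2}\\
\clubsuit&9&1&3^3&C_5&U(3)\oplus A_2\oplus A_2(3)\oplus\lat{-2}\\
\clubsuit&9&2&1&0&U\oplus E_8\oplus\lat{-2}\\
\clubsuit&9&2&3^2&0&U(3)\oplus E_8\oplus\lat{-2}\\
\clubsuit&9&2&3^4&C_1&V\oplus E_6\oplus\lat{-2}\\
\clubsuit&9&2&3^4&C_2&U\oplus A_2\oplus A_2(3)\oplus\lat{-2}\\
\clubsuit&9&2&3^4&C_3&U\oplus A_2\oplus\lat{-2}\\
\clubsuit&9&2&3^4&C_3&U(3)\oplus A_2\oplus\lat{-2}\\
\clubsuit&9&2&3^6&C_1\oplus C_2&V\oplus A_2(3)\oplus\lat{-2}\\
\clubsuit&9&3&3&0&U\oplus A_2\oplus\lat{-2}\\
\clubsuit&9&3&3^3&0&U(3)\oplus A_2\oplus\lat{-2}\\
\clubsuit&9&3&3^3&C_1&V\oplus\lat{-2}\\ \hline
\clubsuit&15&1&5^2&P^5_1&U\oplus E_8\oplus A_2\oplus\lat{-2}\\
\clubsuit&15&1&5^2&P^5_2&U(3)\oplus E_8\oplus\lat{-2}\\
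\clubsuit&15&1&5^2&P^5_4&U(3)\oplus A_2^{\oplus2}\oplus\lat{-2}\\
\clubsuit&15&1&3^4&Q_1&H_5\oplus E_8\oplus\lat{-2}\\
\clubsuit&15&1&3^4&Q_2&H_5\oplus A_4\oplus\lat{-2}\\
(\times2)&15&1&3^4&Q_3&U(5)\oplus\lat{-10}\\
\clubsuit&15&2&5^2&P^5_1&U\oplus A_2\oplus\lat{-2}\\
\clubsuit&15&2&5^2&P^5_2&U(3)\oplus\lat{-2}\\
\clubsuit&15&2&3^4&Q_1&H_5\oplus\lat{-2}\\ \hline
\clubsuit&21&1&1&0&U\oplus E_8\oplus\lat{-2}\\
\clubsuit&21&1&7^2&P^7_1&U\oplus E_6\oplus\lat{-2}\\
\clubsuit&21&1&7^2&P^7_2&U\oplus A_2^{\oplus2}\oplus\lat{-2}\\
\clubsuit&21&1&7^2&P^7_3&U(3)\oplus A_2\oplus\lat{-2}\\ \hline
\clubsuit&25&1&5&0&H_5\oplus\lat{-2}\\ \hline
\clubsuit&27&1&3&0&U\oplus A_2\oplus\lat{-2}\\
\clubsuit&27&1&3^3&C_1&V\oplus\lat{-2}\\ \hline
\clubsuit&33&1&1&0&U\oplus\lat{-2}
\end{array}
\]
\caption{Purely non-symplectic actions}\label{tab1}
\end{table}

\begin{table}[!ht]
\[
\begin{array}{c|c|c|c|l}
&(N,e)&s&(m_e,a,b)&T\\ \hline
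&(9,3)&3C&(1,-,-)&U(3)\oplus\lat{-18}\\
(\times2)&(9,3)&3C&(2,-,-)&\lat6\\ \hline
&(15,3)&5B&(1,1,0)&\lat{30}\oplus A_4^\vee(5)\\
\clubsuit&(15,3)&5B&(1,1,1)&U\oplus A_2(5)\oplus\lat{-2}\\
\clubsuit&(15,3)&5B&(2,0,2)&U\oplus\lat{-2}\\
&(15,3)&5B&(2,2,1)&\lat6\oplus A_2(5)\\
\clubsuit&(15,3)&5B&(2,2,2)&U(3)\oplus\lat{-2}\\
&(15,3)&5B&(3,1,2)&\lat6\\ \hline
\clubsuit&(15,5)&3B&(1,1,0)&U(3)\oplus A_4(3)\oplus\lat{-2}\\
\clubsuit&(15,5)&3B&(1,1,1)&U(3)\oplus A_4\oplus\lat{-2}\\
\clubsuit&(15,5)&3B&(2,0,1)&U(3)\oplus\lat{-2}\\
\clubsuit&(15,5)&3B&(2,2,1)&U(15)\oplus\lat{-2}\\
&(15,5)&3C&(1,1,1)&\lat{30}\\ \hline
&(21,3)&7B&(1,1,0)&U(7)\oplus\lat{-42}\\
\clubsuit&(21,3)&7B&(1,1,1)&H_{21}(-1)\oplus\lat{-2}\\
&(21,3)&7B&(2,0,1)&\lat{14}\\ \hline
\clubsuit&(21,7)&3B&(1,1,1)&U\oplus K_7\oplus\lat{-2}\\ \hline
&(33,3)&11A&(1,1,1)&\lat6
\end{array}
\]
\caption{Actions with a symplectic power}\label{tab2}
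\end{table}

\clearpage

\end{document}
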